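\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Mb}{M_n^{\bullet}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\hP}{\hat{P}}
\newcommand{\hE}{\hat{E}}
\newcommand{\dGH}{\mathrm{d}_{\mathrm{GH}}}
\newcommand{\eqd}{\overset{(d)}{=}}

\begin{document}

\title{The scaling limit of uniform random plane maps, \textit{via} a degree bias}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
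  We give a short proof of the theorem of Bettinelli, Jacob and Miermont that a
  uniform pointed map with $n$ edges and the quadrangulation coupled to it by the
  Ambj{\o}rn--Budd bijection converge, once rescaled, to the same Brownian map. The
  distinguished vertex has the same degree in the two maps. Biasing by this degree
  makes both maps uniform and makes the required re-rooting identity exact.
\end{abstract}

\section{Introduction}

\subsection{Context}

A plane map is a finite connected graph, with loops and multiple edges allowed, drawn
on the sphere without crossings and taken up to orientation-preserving homeomorphism.
We regard a map $\bm$ as its vertex set $V(\bm)$ with the graph distance $d_{\bm}$,
and write $a\bm$ for this space with all distances multiplied by $a>0$. Set
\[ a_n=\Big(\frac{9}{8n}\Big)^{1/4}. \]
Le~Gall \cite{LG13} and Miermont \cite{Mi13} proved that a uniform rooted
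quadrangulation $Q_n$ with $n$ faces satisfies
\begin{equation}\label{eq:convQ}
  a_nQ_n\xrightarrow[n\to\infty]{(d)}\bS
\end{equation}
in the Gromov--Hausdorff topology, where $\bS$ is the Brownian map. Bettinelli, Jacob
and Miermont \cite{BJM14} carried this over to uniform maps with $n$ edges, by means
of a bijection of Ambj{\o}rn and Budd \cite{AB13} between pointed quadrangulations
and pointed maps. Their theorem has since served as an input for other results.
Leh\'ericy \cite{Le19} uses it to identify the constant in his proof that Tutte's
bijection is asymptotically an isometry, and Stufler \cite{St26} starts from it to
obtain the scaling limit of non-separable maps.

The proof in \cite{BJM14} follows a method of Le~Gall \cite{LG07,LG13}, which has two
parts.
\begin{enumerate}[($i$)]
  \item Every subsequential limit of the rescaled distance is bounded above by the
  distance of the Brownian map.
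  \item The bound is an equality. This is because distances to the distinguished
  vertex are known, and re-rooting shows that this vertex is a typical one.
\end{enumerate}
The difficulty lies in ($ii$). The distinguished vertex is uniform, whereas the
natural parametrization of the map samples vertices in proportion to their degree. In
\cite{BJM14} the two samplings are reconciled by a law of large numbers for the
vertices of the map along the contour of a labeled tree. This rests on a
decomposition of the tree along a spine, a second moment estimate for the number of
vertices, and a total variation comparison of pointed and non-pointed maps.

We change the law of the distinguished vertex instead. That vertex has the same degree
in the map as in the quadrangulation, so a single change of measure makes it
degree-biased in both. Re-rooting is then an exact symmetry on both sides, and none of
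the steps just listed is needed. The same change of measure removes the pointing. It
costs one moment bound on degrees, which we get from a short injection, and this bound
also replaces the theorem of Gao and Wormald \cite{GW00} used in \cite{BJM14}.

Our treatment of ($i$) is that of \cite{LG07,BJM14}. In particular Lemma~\ref{lem:upper}
is a variant of \cite[Corollary~2]{BJM14} (in the arXiv numbering), and we prove it
afresh. Biasing by the degree to pass from a uniform vertex to a uniform oriented edge
is a classical device, see for instance \cite{AL07}. The Ambj{\o}rn--Budd construction
with distances measured from the root vertex appears, for enumerative purposes, in the
work of Fusy and Guitter \cite{FG15}. We have not seen the bias used to prove the
scaling limit.

\subsection{Main results}

A map is \emph{rooted} if one of its half-edges (equivalently, oriented edges) is
distinguished, and \emph{pointed} if one of its vertices, written $v_*$, is
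distinguished. Let $\cM_n$ be the set of rooted maps with $n\geq1$ edges and $\cQ_n$
the set of rooted quadrangulations with $n$ faces. Their pointed versions are
$\cM_n^\bullet$ and $\cQ_n^\bullet$. An element of $\cQ_n$ has $2n$ edges and $n+2$
vertices.

The Ambj{\o}rn--Budd (AB) bijection, recalled in Section~\ref{sec:bij}, turns a uniform
element $(Q_n,v_*)$ of $\cQ_n^\bullet$ into a uniform element $(\Mb,v_*)$ of
$\cM_n^\bullet$, with $V(\Mb)\subset V(Q_n)$. The following two statements are the
results of \cite{BJM14}.

\begin{theorem}\label{thm:main}
  In this coupling,
  \begin{equation}\label{eq:dis}
    n^{-1/4}\max_{u,v\in V(\Mb)}\big|d_{\Mb}(u,v)-d_{Q_n}(u,v)\big|
    \xrightarrow[n\to\infty]{P}0,
  \end{equation}
  and, for the Gromov--Hausdorff topology,
  \[ (a_n\Mb,\,a_nQ_n)\xrightarrow[n\to\infty]{(d)}(\bS,\bS). \]
\end{theorem}

\begin{corollary}\label{cor:main}
  If $M_n$ is uniform in $\cM_n$, then $a_nM_n$ converges in distribution to $\bS$ for
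  the Gromov--Hausdorff topology.
\end{corollary}

The results on maps that we quote without proof are the two bijections
(Propositions~\ref{prop:CVS} and~\ref{prop:AB}), Tutte's formula for $\#\cM_n$, and the
theorem of Le~Gall and Miermont on quadrangulations, in the forms \eqref{eq:convQ}
and~\eqref{eq:LGM}. All of them are also used in \cite{BJM14}.

Section~\ref{sec:bij} describes the bijections, and Section~\ref{sec:bias} introduces
the change of measure. Theorem~\ref{thm:main} and its corollary are proved in
Section~\ref{sec:conv}, up to the re-rooting estimate, which is the subject of
Section~\ref{sec:reroot}.

\section{The two bijections}\label{sec:bij}

Fix $(\bq,v_*)\in\cQ_n^\bullet$ and label each vertex by $\ell(v)=d_{\bq}(v_*,v)$.
Since $\bq$ is bipartite, the labels at the two ends of an edge differ by exactly $1$.
We direct each edge $e$ from its end $e^-$ of larger label to its end $e^+$ of smaller
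label. Both bijections come from the following rule.
\begin{quote}
  Turn clockwise around each vertex. Insert a \emph{green} half-edge just after every
  entering edge, and a \emph{red} half-edge just after every leaving edge.
\end{quote}
Thus $e$ produces a green half-edge at $e^+$ in the face on its left, and a red
half-edge at $e^-$ in the face on its right. Around a face the label goes up twice and
down twice, so each face receives two half-edges of each color. We join them, inside
the face, into one green arc and one red arc.

This is the usual prescription. If the corners $x_1,x_2,x_3,x_4$ of a face carry the
labels $l+1,l,l-1,l$ in clockwise order, the red arc is $x_1x_2$ and the green arc is
$x_3x_4$. If they carry the labels $l+1,l,l+1,l$, the red arc is $x_1x_3$ and the green
arc is $x_2x_4$.

\paragraph{The Cori--Vauquelin--Schaeffer bijection}
Let $\bt$ be the graph formed by the red arcs. By the rule, each corner of $\bt$
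contains, in clockwise order, some entering edges of $\bq$ (possibly none) and then
exactly one leaving edge. We root $\bt$ at the corner that the root edge of $\bq$
leaves. The following is classical \cite{CV81,Sc98,CS04}.

\begin{proposition}\label{prop:CVS}
  The graph $\bt$ is a plane tree with $n$ edges and vertex set
  $V(\bq)\setminus\{v_*\}$. Let $(c_i)_{i\in\mathbb Z}$ be the $2n$-periodic sequence
  of its corners in contour order, with the face of $\bt$ on the left and $c_0$ the
  root corner. Let $v_i$ be the vertex of $c_i$, and $e_i$ the edge of $\bq$ that
  leaves $c_i$. Then $|\ell(v_{i+1})-\ell(v_i)|\leq1$. If $\ell(v_i)=1$, the edge $e_i$
  ends at $v_*$. Otherwise it enters the corner $c_{s(i)}$, where
  \[ s(i)=\min\{j>i:\ell(v_j)=\ell(v_i)-1\}. \]
\end{proposition}

\paragraph{The Ambj{\o}rn--Budd bijection}
Let $\bm$ be the graph formed by the green arcs, rooted at the green half-edge produced
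by the root edge of $\bq$. Let $\epsilon\in\{0,1\}$ record whether the orientation of
that root edge decreases or increases the label. The next result is from \cite{AB13};
see also \cite[Proposition~2]{BFG14}.

\begin{proposition}\label{prop:AB}
  The graph $\bm$ is a plane map with $n$ edges, and
  $(\bq,v_*)\mapsto((\bm,v_*),\epsilon)$ is a bijection from $\cQ_n^\bullet$ onto
  $\cM_n^\bullet\times\{0,1\}$. Moreover,
  \begin{equation}\label{eq:samedist}
    d_{\bm}(v_*,v)=d_{\bq}(v_*,v),\qquad v\in V(\bm).
  \end{equation}
\end{proposition}

Set $\tv_i=e_i^+$. Each of the edges $e_0,\dots,e_{2n-1}$ of $\bq$ produces exactly one
half-edge of $\bm$, located at $\tv_i$. Hence
\begin{equation}\label{eq:list}
  \#\{0\leq i<2n:\tv_i=v\}=\deg_{\bm}(v),\qquad v\in V(\bm).
\end{equation}
Every edge of $\bq$ incident to $v_*$ enters $v_*$, so in particular
\begin{equation}\label{eq:samedeg}
  \deg_{\bm}(v_*)=\deg_{\bq}(v_*).
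\end{equation}
Let $\Delta(\bm)$ be the maximal face degree of $\bm$.

\begin{lemma}\label{lem:upper}
  Let $i\leq j$ be integers.
  \begin{enumerate}[(a)]
    \item We have
    $d_{\bm}(\tv_i,\tv_j)\leq\ell(v_i)+\ell(v_j)-2\min_{i\leq k\leq j}\ell(v_k)$.
    \item If $v_i=v_j$, then $d_{\bm}(\tv_i,\tv_j)\leq\Delta(\bm)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) We first check that $\tv_k$ and $\tv_{s(k)}$ are adjacent in $\bm$ whenever
  $\ell(v_k)>1$. The corner $c_{s(k)}$ contains an entering edge, namely $e_k$. Let $e$
  be the last entering edge of this corner, so that $e_{s(k)}$ comes just after $e$.
  The face of $\bq$ between $e$ and $e_{s(k)}$ lies on the left of both. Its green arc
  therefore joins $e^+=\tv_k$ to $e_{s(k)}^+=\tv_{s(k)}$.

  Now let $r$ be the minimum in (a), and let $i'\geq i$ and $j'\geq j$ be the first
  indices with label $r$. They are reached from $i$ and $j$ by applying $s$
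  respectively $\ell(v_i)-r$ and $\ell(v_j)-r$ times. So
  $d_{\bm}(\tv_i,\tv_{i'})\leq\ell(v_i)-r$ and
  $d_{\bm}(\tv_j,\tv_{j'})\leq\ell(v_j)-r$. No label between $i'$ and $j'$ is smaller
  than $r$, so $s(i')=s(j')$ if $r>1$, while $e_{i'}$ and $e_{j'}$ both end at $v_*$ if
  $r=1$. In either case $\tv_{i'}=\tv_{j'}$.

  (b) Green arcs do not cross the edges of $\bq$, so each edge of $\bq$ runs inside a
  single face of $\bm$. If $v_i\in V(\bm)$, then $v_i$ shares a face of $\bm$ with
  $\tv_i$, and also shares one with $\tv_j$. Otherwise $v_i$ lies inside a face of
  $\bm$, and $\tv_i,\tv_j$ are both incident to that face. Two vertices incident to the
  same face are at distance at most $\Delta(\bm)/2$, and (b) follows.
\end{proof}

\section{Biasing by the degree of the distinguished vertex}\label{sec:bias}

From now on, $(Q_n,v_*)$ and $(\Mb,v_*)$ are coupled as in Theorem~\ref{thm:main} under
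the probability $P$. Let $K_n$ be the degree of $v_*$, which by \eqref{eq:samedeg} is
the same in the two maps. Computing in $Q_n$ gives $E[K_n]=4n/(n+2)\leq4$. Define a
probability $\hP$, depending on $n$, by
\[ \hE[\,\cdot\,]=\frac{E[K_n\,\cdot\,]}{E[K_n]}. \]
Since $K_n\geq1$, we have $P\leq4\hP$. For a map $\boldsymbol g$, let
$\pi_{\boldsymbol g}$ be the probability on $V(\boldsymbol g)$ proportional to the
degree. It is the law of a uniformly chosen end of a uniformly chosen edge.

\begin{proposition}\label{prop:bias}
  Under $\hP$, the map $\Mb$ is uniform in $\cM_n$, and the law of $v_*$ given $\Mb$ is
  $\pi_{\Mb}$. Likewise, $Q_n$ is uniform in $\cQ_n$, and the law of $v_*$ given $Q_n$
  is $\pi_{Q_n}$.
\end{proposition}

\begin{proof}
  Under $\hP$, the probability that $(\Mb,v_*)=(\bm,v)$ is proportional to
  $\deg_{\bm}(v)$, and these degrees add up to $2n$ for every $\bm\in\cM_n$. The
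  probability that $(Q_n,v_*)=(\bq,v)$ is proportional to $\deg_{\bq}(v)$, and these
  degrees add up to $4n$ for every $\bq\in\cQ_n$.
\end{proof}

We write $\Delta_n=\Delta(\Mb)$. The next lemma is the only estimate we need on the
discrete maps.

\begin{lemma}\label{lem:deg}
  We have $\sup_nE[K_n^2]<\infty$ and $E[\Delta_n^5]=O(n)$. In particular
  $a_n\Delta_n\to0$ in $P$-probability.
\end{lemma}

\begin{proof}
  For $\bm\in\cM_n$, call root corner the corner that follows the root half-edge
  clockwise, and let $\delta(\bm)$ be the degree of the face containing it. Choose four
  other corners of this face and join the root corner to them by four non-crossing new
  edges. The result, with the same root, is an element of $\cM_{n+4}$. It determines
  $\bm$ and the chosen corners, because the new edges are those of the four half-edges
  that follow the root clockwise. Hence
  \[ \sum_{\bm\in\cM_n}\binom{\delta(\bm)-1}{4}\leq\#\cM_{n+4}\leq12^4\,\#\cM_n. \]
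  The last inequality comes from Tutte's formula \cite{Tu63},
  $\#\cM_n=2\cdot3^n(2n)!/(n!\,(n+2)!)$, which gives
  $\#\cM_{n+1}/\#\cM_n=6(2n+1)/(n+3)<12$. So a uniform element $M_n$ of $\cM_n$
  satisfies $E[\delta(M_n)^4]\leq c$ for an absolute constant $c$.

  The law of $M_n$ is invariant under duality and under re-rooting at a uniform
  half-edge. Summing over its vertices $v$ and its faces $f$, we get
  \[ E\Big[\sum_v\deg(v)^5\Big]=E\Big[\sum_f\deg(f)^5\Big]
     =2n\,E[\delta(M_n)^4]\leq2cn. \]
  By Proposition~\ref{prop:bias}, this gives $\hE[K_n^4]\leq c$ and
  $\hE[\Delta_n^5]\leq2cn$. Both claims follow, since $P\leq4\hP$.
\end{proof}

\section{Encoding processes and convergence}\label{sec:conv}

\subsection{The discrete processes}

We apply the notation of Section~\ref{sec:bij} to $(Q_n,v_*)$, and call $T_n$ the red
tree. For integers $0\leq i,j\leq2n$, set
\begin{align*}
  C_n(i)&=d_{T_n}(v_0,v_i), & L_n(i)&=\ell(v_i)-\ell(v_0),\\
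  D_n(i,j)&=d_{Q_n}(v_i,v_j), & \tD_n(i,j)&=d_{\Mb}(\tv_i,\tv_j).
\end{align*}
We extend these functions to real arguments by interpolating linearly in each variable.
Let $0\leq i\leq j\leq2n$ be integers. Lemma~\ref{lem:upper}(a), applied to $(i,j)$ and
to $(j,i+2n)$, gives
\begin{equation}\label{eq:boundL}
  \tD_n(i,j)\leq L_n(i)+L_n(j)
  -2\max\Big(\min_{[i,j]}L_n,\ \min_{[0,i]\cup[j,2n]}L_n\Big).
\end{equation}
Lemma~\ref{lem:upper}(b), written in terms of the contour function, reads
\begin{equation}\label{eq:boundC}
  C_n(i)=C_n(j)=\min_{[i,j]}C_n\quad\Longrightarrow\quad\tD_n(i,j)\leq\Delta_n.
\end{equation}

\subsection{Scaling limits and proof of Theorem~\ref{thm:main}}

For $s,t\in[0,1]$, let
\[ C_{(n)}(s)=\frac{C_n(2ns)}{\sqrt{2n}},\qquad L_{(n)}(s)=a_nL_n(2ns),\qquad
   D_{(n)}(s,t)=a_nD_n(2ns,2nt), \]
and $\tD_{(n)}(s,t)=a_n\tD_n(2ns,2nt)$. The theorem of Le~Gall and Miermont
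\cite{LG13,Mi13} states that, under $P$ and for the uniform topology,
\begin{equation}\label{eq:LGM}
  (C_{(n)},L_{(n)},D_{(n)})\xrightarrow[n\to\infty]{(d)}(\be,Z,D).
\end{equation}
Here $\be$ is a normalized Brownian excursion. Given $\be$, the process $Z$ is
continuous, centered and Gaussian, with covariance $\min_{[s,t]}\be$ for $s\leq t$.
Finally, $D$ is the largest pseudo-distance $d$ on $[0,1]$ such that, for all
$s\leq t$,
\begin{gather}
  d(s,t)\leq Z(s)+Z(t)-2\max\Big(\min_{[s,t]}Z,\ \min_{[0,s]\cup[t,1]}Z\Big),
  \label{eq:propZ}\\
  \be(s)=\be(t)=\min_{[s,t]}\be\quad\Longrightarrow\quad d(s,t)=0.\label{eq:prope}
\end{gather}
The Brownian map $\bS$ is the quotient $[0,1]/\{D=0\}$ with the distance $D$. We show
in three steps that
\begin{equation}\label{eq:goal}
  \|\tD_{(n)}-D_{(n)}\|_\infty\xrightarrow[n\to\infty]{P}0.
\end{equation}

\paragraph{First step: tightness}
Write $\omega$ for the modulus of continuity, using the sup norm on $[0,1]^2$. By the
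triangle inequality and \eqref{eq:boundL},
\[ \omega(\tD_{(n)},\eta)\leq4\,\omega(L_{(n)},\eta+1/n),\qquad\eta>0. \]
As $\tD_{(n)}(0,0)=0$, the sequence $(\tD_{(n)})$ is tight by \eqref{eq:LGM}. The
sequence $(K_n)$ is tight as well. By Lemma~\ref{lem:deg} and Skorokhod's theorem,
every subsequence has a further subsequence along which we may assume that, almost
surely,
\[ \big(C_{(n)},L_{(n)},D_{(n)},\tD_{(n)},a_n\Delta_n,K_n\big)
   \longrightarrow(\be,Z,D,\tD,0,K). \]
The limit $\tD$ is a continuous pseudo-distance on $[0,1]$, and $K\geq1$. To obtain
\eqref{eq:goal}, it is enough to prove that $\tD=D$ almost surely. In the next two
steps, limits are taken along this subsequence.

\paragraph{Second step: the inequality $\tD\leq D$}
We check that $\tD$ has the two properties that define $D$. Property \eqref{eq:propZ}
is the limit of \eqref{eq:boundL}.

For \eqref{eq:prope}, let $s<t$ be such that $\be(s)=\be(t)=\min_{[s,t]}\be$. The local
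minima of $\be$ almost surely have distinct values, so $\be$ takes the value $\be(s)$
at most once in $(s,t)$. Splitting the interval at that point and using the triangle
inequality, we may assume that $\be>\be(s)$ on $(s,t)$.

Fix $0<\eta<(t-s)/2$, and let $h_n$ be the minimum of $C_n$ over the integers of
$[2n(s+\eta),2n(t-\eta)]$. For large $n$, it is larger than $C_n(2ns)$ and $C_n(2nt)$.
The component $[i_n,j_n]$ of $\{C_n\geq h_n\}$ that contains these integers is then
included in $[2ns,2nt]$. Its endpoints are integers at which $C_n=h_n$, so
$\tD_n(i_n,j_n)\leq\Delta_n$ by \eqref{eq:boundC}. Taking a limit point of
$(i_n/2n,j_n/2n)$, we find $s'\in[s,s+\eta]$ and $t'\in[t-\eta,t]$ with
$\tD(s',t')=0$. Letting $\eta\to0$ gives $\tD(s,t)=0$.

By the maximality of $D$, we conclude that $\tD\leq D$ almost surely.

\paragraph{Third step: re-rooting}
Consider the random variable
\[ X_n=\frac1{(2n)^2}\sum_{0\leq i,j<2n}
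   \Big(\exp\big(-a_n\tD_n(i,j)\big)-\exp\big(-a_nD_n(i,j)\big)\Big)\in[-1,1]. \]
We prove in Section~\ref{sec:reroot} that, for every $n$,
\begin{equation}\label{eq:reroot}
  \big|\hE[X_n]\big|\leq3a_n.
\end{equation}
Consequently $E[K_nX_n]\to0$. On the other hand, $X_n$ converges almost surely to
\[ X=\int_0^1\!\!\int_0^1\Big(\exp\big(-\tD(s,t)\big)-\exp\big(-D(s,t)\big)\Big)
   \,\mathrm ds\,\mathrm dt, \]
and $(K_nX_n)$ is bounded in $L^2$ by Lemma~\ref{lem:deg}. Hence $E[KX]=0$. Now
$K\geq1$, and the integrand defining $X$ is continuous and, by the second step,
nonnegative. It therefore vanishes identically, almost surely. So $\tD=D$, and
\eqref{eq:goal} is proved.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The vertices $\tv_i$ exhaust $V(\Mb)$, and $\tv_i$ is adjacent to $v_i$ in $Q_n$. The
  maximum in \eqref{eq:dis} is thus at most $\|\tD_n-D_n\|_\infty+2$, and
  \eqref{eq:dis} follows from \eqref{eq:goal}. Moreover, every vertex of $Q_n$ is either
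  $v_*$ or one of the $v_i$, so it lies within $d_{Q_n}$-distance $1$ of $V(\Mb)$.
  Therefore
  \begin{equation}\label{eq:GH}
    \dGH(a_n\Mb,a_nQ_n)\xrightarrow[n\to\infty]{P}0.
  \end{equation}
  Together with \eqref{eq:convQ}, this gives the joint convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  For any event $A$, we have $\hP(A)\leq E[K_n\mathbf 1_A]\leq(E[K_n^2]\,P(A))^{1/2}$.
  By Lemma~\ref{lem:deg}, the convergence \eqref{eq:GH} thus holds under $\hP$ too.
  Under $\hP$, the maps $Q_n$ and $\Mb$ are uniform in $\cQ_n$ and $\cM_n$ by
  Proposition~\ref{prop:bias}, so the result follows from \eqref{eq:convQ}.
\end{proof}

\section{Proof of the re-rooting estimate}\label{sec:reroot}

We work under $\hP$. Let $I,J$ be uniform in $\{0,\dots,2n-1\}$, independent of each
other and of $(Q_n,v_*)$. With $\varphi(x)=\exp(-a_nx)$, we have
\begin{equation}\label{eq:X}
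  \hE[X_n]=\hE\big[\varphi\big(d_{\Mb}(\tv_I,\tv_J)\big)\big]
          -\hE\big[\varphi\big(d_{Q_n}(v_I,v_J)\big)\big].
\end{equation}

By \eqref{eq:list} and Proposition~\ref{prop:bias}, conditionally on $\Mb$, the three
vertices $v_*,\tv_I,\tv_J$ are independent with law $\pi_{\Mb}$. Using
\eqref{eq:samedist}, we obtain
\[ d_{\Mb}(\tv_I,\tv_J)\eqd d_{\Mb}(v_*,\tv_J)=d_{Q_n}(v_*,\tv_J). \]
Next, use two independent fair coins to choose an end $w$ of $e_I$ and an end $w'$ of
$e_J$. By Proposition~\ref{prop:bias} again, conditionally on $Q_n$, the three vertices
$v_*,w,w'$ are independent with law $\pi_{Q_n}$. So
\[ d_{Q_n}(w,w')\eqd d_{Q_n}(v_*,w'). \]
Finally, $w$ and $v_I$ are ends of $e_I$, while $w'$, $v_J$ and $\tv_J$ are ends of
$e_J$. Hence
\[ \big|d_{Q_n}(v_*,\tv_J)-d_{Q_n}(v_*,w')\big|\leq1,\qquad
   \big|d_{Q_n}(w,w')-d_{Q_n}(v_I,v_J)\big|\leq2. \]
Since $\varphi$ is $a_n$-Lipschitz on $[0,\infty)$, the two expectations on the right
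of \eqref{eq:X} differ by at most $3a_n$. This is \eqref{eq:reroot}.\qed

\end{document}
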